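# Exact locus and finite-size scaling of partition function zeros for Ising cylinders and tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fisher zeros of the square Ising lattice of circumference $L$ and length $M$ are located rigorously. For an infinitely long cylinder, joined periodically or antiperiodically, their locus is determined for every $L\ge3$. It avoids the critical point, and its nearest point leaves the circle $|\sinh2\beta|=1$ with shift exponent $1$. For periodic joining, the zeros converge to that circle if and only if $\ln M=o(L)$; for exponentially long systems they fill an explicit area. On the $L\times L$ torus, their largest distance from the circle is $[\frac12\ln L-\frac14\ln\ln L-\frac34\ln\frac\pi2+o(1)]/L$.

**PACS.** 05.50.+q, 75.10.Hk.

The shape of a system and the joining of its edges leave the bulk free energy unchanged, but they can displace the partition function zeros by a large amount. This letter determines the displacement for the isotropic zero-field Ising model on an $L\times M$ square lattice, with $L\ge3$ and $M$ even. The length $M$ is closed periodically, and the circumference is periodic ($b=0$) or antiperiodic ($b=1$). We put $z=\sinh2\beta$ and $w=z+1/z$. The locus $\mathcal B_L^b$ of the infinitely long cylinder is the set of limit points of the zeros as $M\to\infty$. We work in $\operatorname{Re}z\ge0$, the image of the right half of the unit disc of $u=e^{-2\beta}$. This loses nothing: $u\to-u$ preserves the zeros, while $u\to1/u$ preserves them for even $L$ and exchanges the two values of $b$ for odd $L$.

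Fisher proposed that the zeros approach the circle $|z|=1$ [1]. They lie exactly on it for the Brascamp–Kunz boundary condition [2], where their density [3] and scaling [4] are known. On a torus the partition function is a sum of four products, and these methods do not apply. Huang, Liaw, Luo and Lin [5] kept one product in the limit $M\to\infty$. They obtained arcs of the circle with shift exponent $\lambda_{zero}=2$ for $b=0$, and a first-order transition with latent heat $4/L$ for $b=1$. We show that both conclusions change when all terms are kept. Curves of zeros off the circle were found for narrow strips by Shrock and Chang [6], and numerically for $L=8,10,12$ by Assis *et al.* [7]. Related level crossings occur in the quantum Ising chain [8]. For the hard-core gas, de Boer *et al.* [9] proved that the zeros stay bounded on balanced tori but not on extremely long ones. To our knowledge, neither the structure of the Ising locus at general width, nor the sharp length threshold, nor the rate of approach to the circle has been obtained before.

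To state the results, define $\gamma(\zeta)$ by $\cosh\gamma=\zeta$ and $g=\operatorname{Re}\gamma\ge0$, and put $t(\zeta)=e^{-\gamma(\zeta)}$. Then
$$\cosh g(\zeta)=\tfrac12\left(|\zeta-1|+|\zeta+1|\right).\tag1$$
Thus $g$ vanishes on $[-1,1]$, and elsewhere it increases strictly with $|\operatorname{Re}\zeta|$ and $|\operatorname{Im}\zeta|$. Set $k_j=\pi j/L$, $\gamma_j=\gamma(w-\cos k_j)$, $g_j=\operatorname{Re}\gamma_j$, $w_j=1+\cos k_j$, and
$$h(w)=\sum_{j=0}^L(-1)^{j+1}a_jg_j,\tag2$$
where $a_0=a_L=\frac12$ and the other $a_j$ equal $1$. A sequence of sets converges to $S$ if all its accumulation points lie in $S$ and every point of $S$ is a limit along the full sequence.

**(i)** The function $h$ has exactly one zero $\xi_j$ in each interval $(w_{j+1},w_j)$, $0\le j\le L-2$, and no other zero in $(0,2]$. Put $\xi_{L-1}=0$. A point $e^{i\theta}$ with $|\theta|<\pi/2$ belongs to $\mathcal B_L^b$ if and only if
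$$2\cos\theta=\xi_b\quad\text{or}\quad2\cos\theta\le\xi_{b+1}.$$
Off the circle, the locus is given by the table below. For $b=0$, its part in $|z|>1$ lands on each open quarter circle at exactly $L-1$ points, namely $2\cos\theta=\xi_0,\dots,\xi_{L-2}$.

**(ii)** In the disc $|\mu|<(b+1)\pi$, the sets $\sqrt2L(\mathcal B_L^b-1)$ converge to the zero set of
$$E_b(\mu)=\frac{(2b+1)\pi}4+\operatorname{Re}\Big[-\frac\mu2+\sum_{j>b}(-1)^{j-b-1}\big(\sqrt{\mu^2+\pi^2j^2}-\pi j\big)\Big].\tag3$$
This set is nonempty, and its points of least modulus have $\operatorname{Re}\mu>0$ and $\operatorname{Im}\mu\ne0$. Hence, if $z_1\in\mathcal B_L^b$ is nearest to $1$, both $|\operatorname{Im}z_1|$ and $\operatorname{Re}z_1-1$ are of exact order $1/L$. That is, $\nu=\lambda_{zero}=1$.

**(iii)** For $b=0$ and $L\le M<\infty$, every zero satisfies
$$\big|\ln|z|\big|<\frac{\ln(1+5M)}L.\tag4$$
Let $L\to\infty$ with $M\ge L$ and $(\ln M)/L\to a\in[0,\infty]$, where $M=\infty$ is allowed. Then the zeros converge to the union of the half circle $|z|=1$ with
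$$\{|z|>1,\ |w|+|w-2|\le2\cosh a\}\qquad(b=0),\tag5$$
$$\{|z|>1,\ \operatorname{Re}w\le1\}\qquad(b=1,\ a>0).\tag6$$

**(iv)** For $b=0$ and even $M=L\to\infty$,
$$\max_{\text{zeros}}\ L\big|\ln|z|\big|=\tfrac12\ln L-\tfrac14\ln\ln L-\tfrac34\ln\tfrac\pi2+o(1).\tag7$$
For $\theta=\arg z$ in a compact subset of $(0,\pi/2)$, all zeros satisfy $L|\ln|z||\le\kappa(\theta)\ln L+O(1)$, where
$$\kappa(\theta)=\max\{\kappa_1(\theta),\tfrac14\},\qquad\kappa_1(\theta)=\frac12\sqrt{\frac{\cos\theta}{1+\cos\theta}}.\tag8$$
This envelope has a kink at $\cos\theta=1/3$. It is attained: for each $\theta\in(0,\pi/2)$ there is a zero with $\ln z=i\theta+\kappa(\theta)(\ln L)/L+O(1/L)$.

The starting point is Kaufman's solution [10] and its antiperiodic form [11]. Let $S$ be either the odd or the even residues modulo $2L$; we call these the two sectors. For $\beta>0$,
$$Z=(2z)^{LM/2}\sum_S\sum_{A\subset S}\exp\Big[M\Big(\frac12\sum_{j\in S}\gamma_j-\sum_{j\in A}\gamma_j\Big)\Big].\tag9$$
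Here $|A|\equiv b\pmod2$, except in the even sector for $z<1$, where $|A|\equiv b+1$. Since $M$ is even, Eq. (9) continues analytically to $|z|>1$ and to $|z|<1$, with the respective parity rules.

We call the coefficient of $M$ in Eq. (9) a *level*, and merge levels that coincide because $\gamma_j=\gamma_{-j}$. A level *leads* if its real part is maximal. Distinct levels cannot have identical real parts, since the $g_j$ with $0\le j\le L$ have distinct rightmost singular points $w_j$.

We use the Beraha–Kahane–Weiss theorem in Sokal's form [12]. Let $\lambda_k$ be finitely many nonvanishing analytic functions, no two of identical modulus, and let $\alpha_k$ be nonzero constants. Then the zeros of $\sum_k\alpha_k\lambda_k^n$ converge to the set where at least two $|\lambda_k|$ are maximal. The levels continue analytically through the circle except at $w=w_j$. Away from those points, $\mathcal B_L^b$ is therefore the set where two levels lead. Moreover, $\mathcal B_L^b$ is closed and contains no point where only one level leads.

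Off the circle, the candidates for the lead have the following real parts, measured from $\frac12\sum_{j\text{ even}}g_j$, with $0\le j\le L$. The locus is where the maximum in the relevant row is attained twice.

| Case | Odd sector | Even sector |
|---|---|---|
| $b=0$, $\lvert z\rvert>1$ | $h$ | $0$ |
| $b=0$, $\lvert z\rvert<1$ | $h$ | $-g_j$, $j$ even |
| $b=1$, $\lvert z\rvert>1$ | $h-g_j$, $j$ odd | $-g_j$, $j$ even |
| $b=1$, $\lvert z\rvert<1$ | $h-g_j$, $j$ odd | $0$ |

To prove (i), let $G(k)=\gamma(w-\cos k)$. Differentiating twice gives
$$G''=\frac{w(\cos k\cosh G-1)}{\sinh^3G}.\tag{10}$$
For $0<w\le2$ we have $\cos k\,(w-\cos k)\le w^2/4\le1$. At $w=w_j$ with $j<L$, the function $G$ is therefore strictly concave on $[k_j,2\pi-k_j]$, and it vanishes at both ends. Hence
$$(-1)^jh(w_j)=\frac12\sum_{\substack{j<l<2L-j\\ l-j\text{ odd}}}\Big[G(k_l)-\frac{G(k_{l-1})+G(k_{l+1})}2\Big]>0.\tag{11}$$
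On $(w_{j+1},w_j)$ we have $h'=\sum_{l=j+1}^L(-1)^{l+1}a_l/\sinh g_l$. This sum alternates with decreasing terms, so it has the sign $(-1)^j$. Together with $h(0)=0$, this gives the zeros $\xi_j$. Since $h'(\xi_j)\ne0$, exactly one curve $h=0$ arrives at each of them from $|z|>1$.

On $(w_{j+1},w_j)$, the modes $|l|\le j$ have $g_l=0$ and can be added to $A$ at no cost. In the even sector, the mode $0$ absorbs the parity rule. The top real part is then $0$, reached by one level if $j\le1$ and by several if $j\ge2$. In the odd sector there are two cases.

- For $b=0$, the top real part is $h$. It is reached by one level if $j=0$ and by several if $j\ge1$.
- For $b=1$ and $j\ge1$, it is $h$, reached by one level if $j\le2$ and by several if $j\ge3$. For $j=0$ it is $h-g_1$. This is negative on $[w_1,2]$, because it is negative at $w_1$ and decreases by the same alternating-sum argument.

Consequently two levels lead nowhere if $j<b$, only at $\xi_b$ if $j=b$, and everywhere if $j\ge b+2$. For $j=b+1$ they lead exactly where $(-1)^bh\ge0$, that is, for $w\le\xi_{b+1}$. At the points $w_0,\dots,w_{b+1}$ a single level leads, by Eq. (11) and $h-g_1<0$. This proves (i).

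The origin of the value $4/L$ can now be seen. Put
$$\mu=L(2\beta+\ln\tanh\beta)=\sqrt2L(z-1)+O(L|z-1|^2).$$
Near $z=1$, we have $\gamma_0=\mu/L$ outside the circle and $\gamma_0=-\mu/L$ inside. For $b=1$, the leading level near $z=1$ contains the analytic term $-\mu/2L$, whereas the single product of Ref. [5] contains $|\mu|/2L$. The difference per site is $\max(\mu,0)/L^2$, whose slope in $\beta$ jumps by $4/L$. The true latent heat is zero. This particular fact already follows from the Perron–Frobenius theorem, and the correct treatment of the zero mode at real temperature is given by Kastening [13].

For the remaining results we need the identities
$$\ln(2\zeta-2\cos\phi)=\gamma-2\sum_{n\ge1}\frac{t^n}n\cos n\phi,\qquad\prod_{j\in S}(2\cosh\gamma-2\cos k_j)=2\cosh L\gamma\pm2,\tag{12}$$
with the upper sign for the odd sector. They express the difference of the two levels with $A=\emptyset$ as
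$$\Delta=\int_0^{2\pi}\frac{d\phi}{2\pi}\ln\coth\frac{L\gamma(w-\cos\phi)}2=2\sum_{r=1,3,\dots}\frac{I_{rL}}r,\qquad I_n=\int_0^{2\pi}\frac{d\phi}{2\pi}\,t(w-\cos\phi)^n,\tag{13}$$
and $h=\operatorname{Re}\Delta$.

To prove (ii), let $|\mu|\le\rho<(b+1)\pi$ and let $L$ be large. Then $\operatorname{Re}w>1$ and $g_{b+1}>0$, so Eq. (1) gives $g_0\le g_b<g_{b+1}<g_{b+2}<\cdots$. Each sector therefore has one top level. In the even sector it has $A=\emptyset$ or $\{0\}$, as parity requires. In the odd sector it has $A=\emptyset$ for $b=0$ and $A=\{1\}$ or $\{-1\}$ for $b=1$. Both levels are analytic in the disc, and the locus is the zero set of
$$E_b^L(\mu)=\operatorname{Re}\Big[-\frac\mu2+L\sum_{j=b+1}^L(-1)^{j-b-1}a_j\gamma_j\Big].\tag{14}$$

We take the limit of Eq. (14), which for real $\mu$ is the familiar scaling limit of Ferdinand and Fisher [14]. At $\mu=0$, the function $G(k)=2\operatorname{arcsinh}\sin(k/2)$ is smooth on $[0,2\pi]$. Equation (11) gives
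$$E_0^L(0)\to-\frac\pi8\int_0^{2\pi}G''\,dk=\frac\pi4,\qquad E_1^L(0)=LG(k_1)-E_0^L(0)\to\frac{3\pi}4.$$
For fixed $j>b$ we have $L\gamma_j\to\sqrt{\mu^2+\pi^2j^2}$. Taylor's formula also gives, uniformly in $L$,
$$L[\gamma_j(\mu)-\gamma_j(0)]=\frac{L[\cosh(\mu/L)-1]}{\sinh\gamma_j(0)}+O(j^{-3}).$$
The first term has a fixed phase and a decreasing modulus of order at most $1/j$. The alternating tail from $j=N$ is thus $O(1/N)$, and $E_b^L\to E_b$ uniformly. A nonconstant harmonic function changes sign near each of its zeros, so the zero sets converge.

Now $E_b(0)>0$. With $n=b+1$, the alternating series gives
$$E_b(in\pi)/\pi\le-\tfrac{2n+1}4+n+1-\sqrt{2n+1}<0.$$
There is therefore a zero inside the disc. Let $\mu_*$ be one of least modulus, so that $E_b\ge0$ for $|\mu|\le|\mu_*|$. Since $E_b(-\mu_*)=\operatorname{Re}\mu_*$, we have $\operatorname{Re}\mu_*\ge0$. On the imaginary axis, the derivative of $E_b$ in the real direction is $-\frac12$. A point of that axis cannot minimize $E_b$ on the circle $|\mu|=|\mu_*|$, so $\operatorname{Re}\mu_*>0$.

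It remains to exclude real $\mu\in(0,n\pi)$. For $b=0$, the range $|\phi|\le1/L$ of Eq. (13) gives $E_0(\mu)\ge\pi^{-1}\ln\coth\frac{\mu+1}2>0$. For $b=1$, the terms of the series in Eq. (3) have decreasing, convex moduli, so the sum is at least half its first term. Hence $E_1(\mu)\ge\frac12(\sqrt{\mu^2+4\pi^2}-\mu)-\frac\pi4>0$. This proves (ii).

We turn to finite lengths. Let $c_{p,q}(w)$ be the Fourier coefficients of $\ln(2w-2\cos\phi-2\cos\psi)$. They are even in each index and symmetric under exchange. Let $X$, $Y$ and $W$ be the sums of $\frac12LM\,c_{rL,sM}$ over $(r,s)\in\mathbb Z^2$ of parity (odd, even), (even, odd) and (odd, odd), respectively.

For $b=0$, Eq. (9) is a sum of the four products $\prod_{j\in S}2\cosh(M\gamma_j/2)$ and $\prod_{j\in S}2\sinh(M\gamma_j/2)$. By Eq. (12), the logarithm of each is half the sum of $\ln(2w-2\cos\phi-2\cos\psi)$ over a shifted $L\times M$ grid. The (even, even) coefficients contribute equally to all four. Off the circle, $Z$ is therefore a nonvanishing factor times
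$$\Phi=e^{-X-Y+W}+e^{-X+Y-W}+e^{X-Y-W}+\varepsilon e^{X+Y+W},\tag{15}$$
where $\varepsilon$ is the sign of $|z|-1$.

Apply Eq. (12) in the original angles, and again in their half sum and half difference. For $p\ge1$ and $q\ge0$ this gives
$$c_{p,q}=-\frac1p\int_0^{2\pi}\frac{d\phi}{2\pi}\,t(w-\cos\phi)^p\cos q\phi=-\frac1{p+q}\int_0^{2\pi}\frac{dv}{2\pi}\,t\Big(\frac w{2\cos v}\Big)^{p+q}\cos(p-q)v.\tag{16}$$
Put $\delta=|\ln|z||=g(w/2)$. By Eq. (1), $g(w/(2\cos v))\ge\delta$, so
$$|c_{p,q}|\le\frac{e^{-(|p|+|q|)\delta}}{|p|+|q|}.\tag{17}$$
For $M\ge L$ it follows that $|X|+|Y|+|W|\le2M/(e^{L\delta}-1)$. If $e^{L\delta}\ge1+5M$, then $|\Phi-3-\varepsilon|\le4(e^{0.4}-1)<2$, so $\Phi\ne0$. This proves Eq. (4).

The rest of (iii) requires the size of $I_n$. By conjugation we may take $\operatorname{Im}w\ge0$. Use $\zeta=w-\cos\phi$ as the variable, and deform the segment $[w-1,w+1]$ into two vertical rays:
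$$I_n=\frac i\pi\int_0^\infty\Big[\frac{t(w-1+iy)^n}{\sqrt{y^2+2iy}}-\frac{t(w+1+iy)^n}{\sqrt{y^2-2iy}}\Big]dy.$$
On both rays $g\ge\max(g_0,\operatorname{arcsinh}y)$. For fixed $0<\lambda<1$ and large $n$, therefore,
$$|I_n|\le C_\lambda n^{-1/2}e^{-\lambda ng_0}\qquad(\operatorname{Re}w\ge0).\tag{18}$$
On compact subsets of $\{\operatorname{Re}w>0,\operatorname{Im}w\ge0\}\setminus[2,\infty)$, the second ray is exponentially smaller, because $g(w+1)>g_0$. On the first ray $\gamma=\gamma_0+iy/\sinh\gamma_0+O(y^2)$, with $\operatorname{Re}(i/\sinh\gamma_0)>0$. Laplace's method gives, uniformly on such sets,
$$I_n=\Big(\frac{\sinh\gamma_0}{2\pi n}\Big)^{1/2}e^{-n\gamma_0}\,[1+O(1/n)].\tag{19}$$

Let $a>0$, and work on a compact set off the circle. There all $g_j$ exceed a positive constant, and $\Delta$ is exponentially small in $L$. Equation (9) has $2^L$ terms and $M/L^3\to\infty$. A level that leads by at least $c/L^2$, with $c>0$ fixed, therefore dominates the sum and excludes zeros. By the table, this happens for $|z|<1$. It also happens for $b=1$, $|z|>1$, $\operatorname{Re}w>1$, where $g_j-g_0\ge c/L^2$ for $1\le j\le L$. The other cases follow from normal-family arguments in the spirit of Ref. [12]. Write $V=(2z)^{LM/2}\exp(\frac M2\sum_{j\text{ even}}\gamma_j)$.

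For $b=0$ and $|z|>1$, we have
$$Z/V=[1+o(1)](1+f_L),\qquad f_L=e^{M\Delta}[1+o(1)],$$
with $f_L$ analytic and nonzero. Where $g_0>a$, Eq. (18) gives $M\Delta\to0$, so there are no zeros. Now take a closed disc on which $g_0<a$, $\operatorname{Re}w>0$ and $\operatorname{Im}w>0$. By Eqs. (13), (18) and (19), $M|\Delta|\to\infty$ and $\arg\Delta=-L\operatorname{Im}\gamma_0+O(1)$. In every subdisc, $f_L$ then takes values tending to $0$ and values tending to $\infty$, so no subsequence is normal. By Montel's theorem, $f_L$ takes the value $-1$ in the disc for all large $L$. For $M=\infty$, the same estimate shows that $h$ changes sign in the disc. By Eq. (1), the condition $g_0\le a$ is the one in Eq. (5).

For $b=1$ and $|z|>1$, take a closed disc on which $0<\operatorname{Re}w<1$ and $\operatorname{Im}w>0$. On the line $\operatorname{Re}w=\cos k_j$, the level $A=\{j\}$ leads by at least $c/L^2$, by Eq. (1). On these lines, which become dense,
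$$M^{-1}\ln|Z/V|=-\operatorname{arcsinh}(\operatorname{Im}w)+o(1).$$
For $M=\infty$ the left side means its limit. Suppose that the disc were free of zeros for infinitely many $L$. The left side would then be harmonic and uniformly bounded above. By Harnack's theorem, a subsequence would converge locally uniformly to a harmonic function. But $\operatorname{arcsinh}(\operatorname{Im}w)$ is not harmonic. This gives Eq. (6).

Finally, consider a point $z\ne1,\pm i$ of the circle that is not in the closure of these filled regions. On both sides of it, the estimates above give
$$(LM)^{-1}\ln|Z|\to\tfrac12\ln|2z|+\tfrac12\operatorname{Re}c_{0,0}.$$
Up to a constant, $\operatorname{Re}c_{0,0}$ is the logarithmic potential of the distribution of $\cos\phi+\cos\psi$, whose support is $[-2,2]$. It is therefore not harmonic across the circle, and the same Harnack argument produces zeros near the point. The three omitted points follow by closure. This completes (iii).

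To prove (iv), note that $X=Y$ when $M=L$, so
$$\Phi=e^W(e^{-2X}+\varepsilon e^{2X})+2e^{-W}.\tag{20}$$
Write $w=2\cosh\eta$ with $\eta=\delta+i\theta$. By symmetry we may take $0\le\theta\le\pi/2$, and by Eq. (4) we may take $\delta\le2(\ln L)/L$. By Eq. (16), the terms $(\pm1,0)$ contribute $-LI_L$ to $X$, and the terms $(\pm1,\pm1)$ contribute $-LJ_L$ to $W$. Here $J_n$ is the average of $t(w/(2\cos v))^{2n}$ over $v$.

For real $\eta>0$, substitute $\cos v=\cosh\eta/\cosh(\eta+x)$. The result, which continues analytically to $\delta>0$, is
$$J_n=\frac{\sqrt{2\tanh\eta}}\pi e^{-2n\eta}\int_0^\infty\frac{e^{-2nx}R(x)}{\sqrt{\sinh x}}dx,\qquad R(x)=\frac{\tanh(\eta+x)}{\tanh\eta}\sqrt{\frac{\sinh2\eta}{\sinh(2\eta+x)}}.$$
We have $R(0)=1$, and $|R'/R|\le2/\sinh2\delta+\frac12\coth2\delta\le2/\delta$ for $\delta\le1$. Hence, uniformly in $\theta$ as $L\delta\to\infty$,
$$LJ_L=\Big(\frac{L\tanh\eta}\pi\Big)^{1/2}e^{-2L\eta}\Big[1+O\Big(\frac1{L\delta}\Big)\Big].\tag{21}$$
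Equation (1) also gives
$$\cosh g_0=\cosh\delta+\sqrt{\sinh^2\delta+\cos^2\theta}-\cos\theta\ \ge\ 2\cosh\delta-1.\tag{22}$$
In particular $g_0\ge1.4\,\delta$ for small $\delta$.

Suppose that $L\delta\ge0.45\ln L$. Equation (18) with $\lambda=0.9$ gives $LI_L\to0$. By Eq. (17), the terms with $|r|+|s|\ge3$ contribute $O(Le^{-3L\delta})\to0$. Thus $X=o(1)$ and $W=-LJ_L+o(1)$, uniformly in $\theta$.

Put $\ell=\frac12\ln L-\frac14\ln\ln L$ and fix $\sigma>-\frac34\ln\frac\pi2$. Since $|\tanh\eta|\le\coth\delta$, Eq. (21) shows that for $L\delta\ge\ell+\sigma$,
$$|W|\le\sqrt{2/\pi}\,e^{-2\sigma}+o(1),\qquad\text{where }\sqrt{2/\pi}\,e^{-2\sigma}<\pi/2.$$
Then $\Phi$ equals $4\cosh W+o(1)$ outside the circle and $2e^{-W}+o(1)$ inside, and it does not vanish. Conversely, take $\ln z=i\pi/2+(\ell+\omega)/L$ with $\operatorname{Im}\omega<0$. Then $\Phi\to4\cosh(\sqrt{2/\pi}\,e^{-2\omega})$ locally uniformly. This limit vanishes at $\omega=-\frac34\ln\frac\pi2-\frac{i\pi}4$, and Hurwitz's theorem gives Eq. (7).

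For the envelope, keep $\theta$ in a compact subset of $(0,\pi/2)$ and let $L\delta\ge\kappa(\theta)\ln L-O(1)$. At $\eta=i\theta$, $\gamma_0$ is imaginary and $d\gamma_0/d\eta=1/(2\kappa_1)$. Hence $g_0=\delta/(2\kappa_1)+O(\delta^2)$. Let $g_*=\min_\phi g(w-\cos\phi)$. If $\operatorname{Re}w\ge1$, then $g_*=g_0$. Otherwise $g_*=\operatorname{arcsinh}(\operatorname{Im}w)\ge1.7\delta$. In both cases $Lg_*\ge0.4\ln L$ for large $L$.

Here Eq. (17) must be sharpened. Reduce the first integral in Eq. (16) to $[0,\pi]$, and split it where $\operatorname{Re}w-\cos\phi=1-d$, with $d>0$ small and fixed.

- Beyond that point, $g\ge g(1-d+i\operatorname{Im}w)\ge4\delta$, provided $d$ is small enough.
- Before it, $G(\phi)=\gamma(w-\cos\phi)$ is smooth up to $\delta=0$. At $\delta=0$, Eq. (10) shows that $G''$ is imaginary, with modulus at least $w(1-w^2/4)$. So $|\operatorname{Im}G''|\ge c>0$ for small $\delta$. The amplitude $e^{-pg}$ has at most two monotone pieces and is bounded by $e^{-pg_*}$.

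Van der Corput's lemma [15] states that $|\int e^{iF}\chi|\le C\Lambda^{-1/2}(\sup|\chi|+\int|\chi'|)$ when $F$ is real and $|F''|\ge\Lambda$. Applied to $F=-p\operatorname{Im}G\pm q\phi$, it gives
$$|c_{p,q}|\le Cp^{-3/2}e^{-pg_*}+p^{-1}e^{-4p\delta}.$$
The terms with $\max(|r|,|s|)\ge2$ therefore contribute $O(L^{1/2}e^{-2Lg_*}+Le^{-8L\delta})=o(1)$. Equations (19) and (21) now yield
$$X=-\Big(\frac{L\sinh\gamma_0}{2\pi}\Big)^{1/2}e^{-L\gamma_0}+o(1),\qquad W=-\Big(\frac{L\tanh\eta}\pi\Big)^{1/2}e^{-2L\eta}+o(1).\tag{23}$$
The two main terms are of order $L^{1/2}e^{-L\delta/(2\kappa_1)}$ and $L^{1/2}e^{-2L\delta}$. If $L\delta\ge\kappa\ln L+C$ with $C$ large, both are small and $\Phi\ne0$. This is the upper bound.

For sharpness, put $\ln z=i\theta+(\kappa\ln L+\omega)/L$ and $y=e^{-\omega/(2\kappa)}$. By Eq. (23), every sequence of widths has a subsequence along which $X\to\alpha y$ and $W\to\alpha'y$ locally uniformly, with $(\alpha,\alpha')\ne(0,0)$. Then
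$$\Phi\to e^{(\alpha'+2\alpha)y}+e^{(\alpha'-2\alpha)y}+2e^{-\alpha'y}.$$
This sum contains at least two distinct exponentials, so it has a zero by Hadamard's factorization theorem. The zero is not $y=0$, and hence corresponds to a finite $\omega$. By Hurwitz's theorem, the zero of $Z$ nearest to $\omega=0$ stays bounded along the subsequence, and therefore along the whole sequence. This proves (iv).

To summarize, the zeros of an infinitely long Ising cylinder are governed by crossings within and between the two sectors of the transfer matrix. They give no transition at finite width, and the leading zero has $\nu=\lambda_{zero}=1$ for both joinings. For periodic joining, Fisher's circle is the limiting locus exactly when the length is subexponential in the width. On the square torus the approach to it is of order $(\ln L)/L$, and the kink of the envelope marks the change from the axial winding term $X$ to the diagonal winding term $W$. Antiperiodic systems of subexponential length, and cylinders with free ends, are not covered by these results.
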